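\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\prf{\medbreak\noindent{\bf Proof}:\enspace}
\def\ud#1{\underline{#1}}
\def\BSigma{\mathbf\Sigma}
\def\tA{{\tt A}}
\def\Z{{\bf Z}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}

\begin{document}

\title{Topological Entropy from Finitely Many Symbols,\\
an Optimal Error Bound for the Shift Spaces
$\mathbf\Sigma(\underline{u},\underline{v})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the space of strings all of whose shifts lie between two
given strings. We prove that if two such spaces, with entropies
$\log_2\beta\leq\log_2\beta'$, are defined by strings which agree
on $n$ letters, then $\beta'-\beta\leq\sqrt2\,(\beta')^{1-n/2}$.
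There is no hypothesis on the strings or on the alphabet, and
neither the constant nor the exponent can be improved. As a
consequence, the entropy and the parameters of the associated map
$\beta x+\alpha\bmod 1$ are computed by a finite algorithm with an
explicit error.
\end{abstract}

\section{Introduction}\label{section1}

Since Parry's work \cite{P} on the maps $\beta x+\alpha\bmod1$ it
has been known that their symbolic dynamics is governed by the
codes of the orbits of $0$ and $1$. This leads to the shift spaces
\begin{equation}\label{shift}
\BSigma(\ud u,\ud v):=\big\{\ud x\in\tA^{\Z_+}:\
\ud u\preceq\sigma^j\ud x\preceq\ud v\quad\forall j\geq0\big\}\,,
\end{equation}
where $\tA=\{0,\ldots,k-1\}$, $\sigma$ is the shift and $\preceq$
is the lexicographic order. When $\ud u$ and $\ud v$ belong to
\eqref{shift}, Faller and Pfister \cite[Theorem 3.1]{FP} obtain the
topological entropy as $\log_2\bar\beta$, where
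$(\bar\alpha,\bar\beta)$ is the limit of an algorithm built on the
$\varphi$-expansion. They use it to decide which pairs come from a
map $\beta x+\alpha\bmod1$. Each step of that algorithm reads the
whole of an infinite string, and no error estimate is given. In
this paper we determine how accurately $n$ letters of $\ud u$ and
$\ud v$ fix the entropy.

Several related results are known. The entropy is given by the
smallest positive zero of a kneading series \cite{MT}, \cite{GH},
\cite{BSV}. For two letters the inverse problem has combinatorial
solutions \cite{G}, \cite{BSV}, and there is another algorithm for
the entropy in \cite{SSV}. The entropy depends continuously on
$(\ud u,\ud v)$; see \cite{LM}, \cite[Corollary 3.1]{FP} and, for
a recent extension, \cite{LSZ}. The quantitative results closest to
ours are the local H\"older estimates of Bandtlow and Rugh
\cite{BR} for maps with holes, and the exact local exponents found
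by Carminati and Tiozzo \cite{CT} and by Tiozzo \cite{T} in two
one-parameter families. These estimates hold near a point of
positive entropy, with constants which depend on the point. In
\cite{CT} and \cite{T} the zero of the series is simple, and $n$
letters give an error of order $\beta^{-n}$. For the spaces
\eqref{shift} the zero may be double.

Our main result is Theorem \ref{thmmain}. If two arbitrary pairs of
strings have the same prefixes of length $n$, and if their
entropies are $\log_2\beta\leq\log_2\beta'$, then
\begin{equation}\label{main}
\beta'-\beta\leq\sqrt2\,(\beta')^{1-n/2}\,.
\end{equation}
Equality occurs for $n=2$. For pairs as in \cite{FP} with
$\beta\geq2$, in particular as soon as there are four letters,
$\sqrt2$ can be replaced by $1$, and equality then occurs for every
$n$. Inequality \eqref{main} also covers zero entropy. We deduce in
Theorem \ref{thmworst} that, on every alphabet with at least two
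letters, the largest difference of entropies compatible with $n$
common letters is
$$
\frac2n\big(\log_2n-\log_2\log_2n+O(1)\big)\,.
$$

In section \ref{section2} we recall the kneading series and reduce
the problem to a lower bound for it. That bound is proved in
section \ref{section3}, which is the core of the paper. We use the
renormalization of Lorenz maps \cite{GS} and a discounted version
of Parry's invariant density \cite{P}; the new point is a pointwise
lower bound for this density, Lemma \ref{lemlower}. Section
\ref{section4} contains the main theorem and the examples showing
that it is optimal. In the last section we give the finite
algorithm for $(\bar\alpha,\bar\beta)$, Theorem \ref{thmalgo}.

\section{Kneading series of $\BSigma(\ud u,\ud v)$}\label{section2}

\subsection{Admissible pairs}

Elements of $\tA^{\Z_+}$ are {\sf strings} and finite sequences are
{\sf words}. We write the topological entropy of \eqref{shift} as
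$\log_2\beta(\ud u,\ud v)$, and set $\beta(\ud u,\ud v):=1$ if the
space is empty. The pair $(\ud u,\ud v)$ is {\sf admissible} if
$u_0<v_0$ and $\ud u,\ud v\in\BSigma(\ud u,\ud v)$. After
subtracting $u_0$ from all letters we may then assume that $u_0=0$
and $v_0=k-1$. For $0<s<1$ let
$$
\pi_s(\ud x):=\sum_{j\geq0}x_js^{j+1}\,,\qquad
K_{\ud u,\ud v}(s):=1-\pi_s(\ud v)+\pi_s(\ud u)\,.
$$
The next lemma is classical (compare \cite{MT}, \cite{GH},
\cite{BSV}). We prove it in the form which we need.

\begin{lem}\label{lemK}
Let $(\ud u,\ud v)$ be admissible, $\beta:=\beta(\ud u,\ud v)$ and
$K:=K_{\ud u,\ud v}$. Then $K>0$ on $(0,1/\beta)$, and
$K(1/\beta)=0$ if $\beta>1$. If $s\leq1/\beta$ and $s<1$, then
$\pi_s$ is non-decreasing on $\BSigma(\ud u,\ud v)$.
\end{lem}

\prf Let $\cL_\ell$ be the set of words of length $\ell$ of
$\BSigma(\ud u,\ud v)$. Suppose that $\ud wj$ and $\ud wj'$ are in
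$\cL_\ell$ and that $j\leq i<j'$. Then $\ud w\,i\,\ud v$ and
$\ud w(i+1)\ud u$ belong to $\BSigma(\ud u,\ud v)$. Indeed, their
shifts by less than $\ell$ lie between the corresponding shifts of
two elements of that space, and their other shifts are shifts of
$\ud u$ or $\ud v$. We call these two adjacent strings a cut of
order $\ell$. There are $|\cL_\ell|-|\cL_{\ell-1}|$ cuts of order
$\ell$, and $\pi_s$ increases by $s^\ell K(s)$ across each of them.

The cuts of order at most $\ell$ separate the cylinders of length
$\ell$. The oscillations of $\pi_s$ on these cylinders add up to
$O(|\cL_\ell|s^\ell)$, which tends to $0$ if $s<1/\beta$. Hence, for
$\ud x\preceq\ud x'$ in $\BSigma(\ud u,\ud v)$,
$$
\pi_s(\ud x')-\pi_s(\ud x)=K(s)
\sum_{\text{cuts between $\ud x$ and $\ud x'$}}s^{\text{order}}\,.
$$
With $\ud x=\ud u$ and $\ud x'=\ud v$ this gives
$(1-s)K(s)\sum_{\ell\geq0}|\cL_\ell|s^\ell=1$. Since
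$|\cL_\ell|\geq\beta^\ell$, all statements follow; the case
$s=1/\beta$ is obtained by continuity. \qed

\medskip
If $\beta>1$ we set $\varphi:=\pi_{1/\beta}-\pi_{1/\beta}(\ud u)$
and $\alpha:=(\beta-1)\pi_{1/\beta}(\ud u)$. The map $\varphi$ is
non-decreasing on $\BSigma(\ud u,\ud v)$, and
\begin{equation}\label{phi}
\varphi(\ud u)=0\,,\quad\varphi(\ud v)=1\,,\quad
\varphi(\sigma\ud x)=\beta\varphi(\ud x)+\alpha-x_0\,.
\end{equation}

\subsection{Pairs with common prefixes}

An admissible pair is {\sf cyclic} if its two strings lie on the
same periodic orbit.

\begin{lem}\label{lemcyclic}
Let $\ud a$ and $\ud b$ be the prefixes of length $n\geq1$ of an
admissible pair. There is a cyclic pair $(\ud u,\ud v)$ with these
prefixes such that
\begin{equation}\label{de}
\ud u=\ud d\,\ud v\,,\quad\ud v=\ud e\,\ud u\,,\quad
1\leq|\ud d|,|\ud e|\leq n\,.
\end{equation}
In $\BSigma(\ud u,\ud v)$ the only string beginning with $\ud a$ is
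$\ud u$, and the only one beginning with $\ud b$ is $\ud v$.
\end{lem}

\prf Remove from $\ud a$ its longest suffix which is a prefix of
$\ud b$, and call the result $\ud d$. Define $\ud e$ by exchanging
the roles of $\ud a$ and $\ud b$. These words are not empty, since
$a_0\neq b_0$. Let $\ud u:=(\ud d\,\ud e)^\infty$ and
$\ud v:=(\ud e\,\ud d)^\infty$. By \eqref{de} and induction on
$j<n$ we have $u_j=a_j$ and $v_j=b_j$.

Let $0<i<|\ud d|$. The word $a_i\cdots a_{n-1}$ lies between the
prefixes of $\ud a$ and $\ud b$ of the same length, and it differs
from the latter by the choice of $\ud d$. Hence
$\sigma^i\ud u\prec\ud v$. If it also differs from the former, then
$\sigma^i\ud u\succ\ud u$. Otherwise $\sigma^i\ud u=\ud w\,\ud v$
and $\ud u=\ud w\,\sigma^{|\ud d|-i}\ud u$ for the same word
$\ud w$, and again $\sigma^i\ud u\succ\ud u$. The shifts
$\sigma^i\ud v$, $0<i<|\ud e|$, are treated symmetrically, so the
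pair is admissible.

If $\ud x\in\BSigma(\ud u,\ud v)$ begins with $\ud a$, then
$\ud u\preceq\ud x\preceq\ud d\,\ud v=\ud u$. The same argument
applies to $\ud b$. \qed

\begin{lem}\label{lemupper}
Let $(\ud u,\ud v)$ and $(\ud U,\ud V)$ be admissible pairs with
the same prefixes of length $n$, and let
$\ud u,\ud v\in\BSigma(\ud U,\ud V)$. If
$s:=1/\beta(\ud U,\ud V)<1$, then
$$
K_{\ud u,\ud v}(s)\leq\frac{2s^n}{1+s^n}\,.
$$
\end{lem}

\prf Let $\varphi$ be the map \eqref{phi} of $(\ud U,\ud V)$, and
set $\varepsilon_0:=\varphi(\ud u)$,
$\varepsilon_1:=1-\varphi(\ud v)$. Then
$K_{\ud u,\ud v}(s)=\varepsilon_0+\varepsilon_1$ and
$$
\varepsilon_0=s^n\big(\varphi(\sigma^n\ud u)-\varphi(\sigma^n\ud U)\big)
\leq s^n\varphi(\ud v)=s^n(1-\varepsilon_1)\,.
$$
Similarly $\varepsilon_1\leq s^n(1-\varepsilon_0)$. We add the two
inequalities. \qed

\medskip
The case $\beta\geq2$ can be settled at once.

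\begin{pro}\label{prolarge}
Let $(\ud u,\ud v)$ and $(\ud u',\ud v')$ be admissible pairs with
the same prefixes of length $n$. If
$2\leq\beta:=\beta(\ud u,\ud v)\leq\beta':=\beta(\ud u',\ud v')$,
then $\beta'-\beta\leq(\beta')^{1-n/2}$.
\end{pro}

\prf Assume that $d:=\beta'-\beta>0$. Let
$D_j:=\varphi(\sigma^j\ud v)-\varphi(\sigma^j\ud u)$, and define
$D_j'$ in the same way from the second pair. These numbers are in
$[-1,1]$, and $D_0=D_0'=1$. By \eqref{phi},
$D'_{j+1}-D_{j+1}=\beta'(D'_j-D_j)+dD_j$ for $j<n$. Therefore
$$
2\geq D'_n-D_n=d\sum_{j<n}(\beta')^{n-1-j}D_j\geq
d\,\frac{(\beta'-2)(\beta')^{n-1}+1}{\beta'-1}\,.
$$
This gives $d^2(\beta')^{n-1}\leq d(2\beta'-2-d)/(\beta'-2)$. The
right-hand side increases with $d$ for $d\leq\beta'-2$, and it
equals $\beta'$ at $d=\beta'-2$. \qed

\section{Lower bounds for the kneading series}\label{section3}

In this section $(\ud u,\ud v)$ is a cyclic pair with $u_0=0$,
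$v_0=k-1$ and $k\in\{2,3\}$. We write $\beta$ and $K$ for
$\beta(\ud u,\ud v)$ and $K_{\ud u,\ud v}$, and we set
\begin{equation}\label{zdelta}
t:=1/\beta\,,\qquad z:=\beta s\,,\qquad\delta:=1-z\qquad(0<s<t)\,.
\end{equation}
Note that $s\leq z$ and $\delta\leq1-s$. Our aim is to compare
$K(s)$ with $\delta^2$.

\subsection{A first return map}\label{subreturn}

We give the letters $0$ and $1$ integer {\sf durations} $p_0\geq1$
and $p_1\geq0$. The {\sf weight} $\omega(\ud w)$ of a binary word is
$s$ raised to the sum of the durations of its letters. Let
$$
\Pi(\xi):=\frac1{1-s^{p_0}}\sum_{j\geq0}\xi_j\,
\omega(\xi_0\cdots\xi_{j-1})\,.
$$
To each admissible pair $(\ud U,\ud V)$ with $U_0=0$ and $V_0=k-1$
we attach a {\sf binary pair} $(\ud C^-,\ud C^+)$.
\begin{itemize}
\item If $k=2$, it is $(0\ud V,1\ud U)$, with durations $(1,1)$.
Here $\Pi=\pi_s/(s(1-s))$.
\item If $k=3$, it is $(\theta\ud V,1\theta\ud U)$, where $\theta$
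is the substitution $j\mapsto01^j$, with durations $(1,0)$. Here
$\Pi(1^i\theta\ud x)=(i+\pi_s(\ud x))/(1-s)$.
\end{itemize}
In both cases a shift of $\ud C^\pm$ is $\preceq\ud C^-$ if it
begins with $0$, and $\succeq\ud C^+$ if it begins with $1$.
Moreover,
\begin{equation}\label{PiK}
\Pi(\ud C^+)-\Pi(\ud C^-)=K_{\ud U,\ud V}(s)/(1-s)\,.
\end{equation}

Let $(\ud c^-,\ud c^+)$ be the binary pair of $(\ud u,\ud v)$. On
the orbit of $\ud u$, the string $\ud v$ is preceded by a letter
smaller than $k-1$, and $\ud u$ by a letter larger than $0$. Hence
$\ud c^-$ and $\ud c^+$ lie on one periodic orbit. By Lemma
\ref{lemK}, $\Pi$ is non-decreasing on that orbit; for $k=3$ we use
here that $\pi_s(\ud v)-\pi_s(\ud u)\leq1$.

Suppose that $00$ occurs in this orbit and $11$ does not, so that
$k=2$. We cut the orbit into blocks $0$ and $10$. The string
$\ud c^+$ starts a block. So does $\ud c^-=0\ud v$, since otherwise
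$10\ud v\preceq\ud v$, which would force $\ud v=(10)^\infty$. We
rename the two blocks $0$ and $1$, and let them keep their
durations. If $11$ occurs and $00$ does not, we do the same with the
blocks $01$ and $1$. Either operation preserves the order and
shortens the period. The first one leaves $\Pi$ unchanged. The
second one changes $\Pi$ by an additive constant, as one sees from
the identity
$\sum_j\omega(\xi_0\cdots\xi_{j-1})(1-\omega(\xi_j))=1$.

We repeat these operations as long as possible. We obtain a
periodic orbit $\cO$, in which $00$ and $11$ both occur or neither
occurs, and an order-preserving substitution $\Theta$ which maps
$\cO$ into the original binary orbit. The word $\Theta(i)$ begins
with $i$. The strings $\ud c^-$ and $\ud c^+$ are the images of
$$
\xi^-:=\max\{\xi\in\cO:\xi_0=0\}\quad\text{and}\quad
\xi^+:=\min\{\xi\in\cO:\xi_0=1\}\,.
$$
If $k=3$, then $\Theta$ is the identity. From now on $p_0$, $p_1$,
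$\omega$ and $\Pi$ refer to the new letters, and
$$
q:=p_0+p_1\,,\qquad\nu:=s^{p_0}\leq s\,,\qquad\mu:=s^{p_1}\,,
\qquad\lambda:=s^q=\mu\nu\,.
$$
We have $q\geq2$ if $k=2$, and $q=1$ if $k=3$. A subscript $t$
means that a quantity is evaluated at $s=t$. Set
$$
\psi(\xi):=(1-\lambda)\big(\Pi(\xi)-\Pi((01)^\infty)\big)\,.
$$
Then $\psi((01)^\infty)=0$, $\psi((10)^\infty)=1$, the map $\psi$
is non-decreasing on $\cO$, and
\begin{equation}\label{kappa}
\kappa:=\psi(\xi^+)-\psi(\xi^-)=\frac{1-\lambda}{1-s}\,K(s)\,.
\end{equation}
Prefixing a word $\ud w$ multiplies differences of $\psi$ by
$\omega(\ud w)$. Since $01^{j+1}(01)^\infty=01^j(10)^\infty$, and
symmetrically, we get for $j\geq1$
\begin{equation}\label{branches}
\begin{aligned}
\psi(01^j\xi)&=\lambda(1+\mu+\cdots+\mu^{j-2})
+\lambda\mu^{j-1}\psi(\xi)\,,\\
1-\psi(10^j\xi)&=\lambda(1+\nu+\cdots+\nu^{j-2})
+\lambda\nu^{j-1}\big(1-\psi(\xi)\big)\,,
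\end{aligned}
\end{equation}
where the sums are empty for $j=1$.

If neither $00$ nor $11$ occurs in $\cO$, then $\xi^-=(01)^\infty$
and $\xi^+=(10)^\infty$, so that
\begin{equation}\label{rotation}
K(s)=\frac{1-s}{1-\lambda}\geq\delta\geq\delta^2\,.
\end{equation}
Assume now that both words occur. Let
$$
J:=\{\xi\in\cO:(01)^\infty\prec\xi\prec(10)^\infty\}=L\cup R\,,
$$
where $L$ and $R$ consist of the strings beginning with $0$ and
with $1$. Thus $\xi^-=\max L$ and $\xi^+=\min R$. The first return
map $G$ of $\sigma$ to $J$ is a cyclic permutation. For $\xi\in L$
we have $\xi=01^jG\xi$, where $j\geq1$ is the first integer with
$\sigma^{j+1}\xi\prec(10)^\infty$. This integer is non-decreasing
in $\xi$. Symmetrically, $\xi=10^jG\xi$ for $\xi\in R$. The weight
of the word removed by $G$ is at most $\lambda$. We denote by
$\omega_i(\xi)$ the weight of the word removed from $\xi$ by $G^i$.
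By \eqref{branches}, applied to $\min J\in L$ and to $\max J\in R$,
we have $0\leq\psi\leq1$ on $J$.

Let $\Omega_L\subset L$ and $\Omega_R\subset R$ be the sets where
$j\geq2$. The first is a final segment of $L$, and the second is an
initial segment of $R$. The pair $(\ud u,\ud v)$ is called {\sf
renormalizable} if $00$ and $11$ occur in $\cO$ and
$\Omega_L=\Omega_R=\emptyset$.

\subsection{Pairs which are not renormalizable}

In this subsection one of $\Omega_L$, $\Omega_R$ is not empty. The
reflection $j\mapsto k-1-j$ of the alphabet, followed by the
exchange of $\ud u$ and $\ud v$, preserves $K$ and $\beta$. It
exchanges the conditions $\Omega_L\neq\emptyset$ and
$\Omega_R\neq\emptyset$. This is clear for $k=2$, and for $k=3$
these conditions read $\ud v\succ21^\infty$ and
$\ud u\prec01^\infty$. We may therefore assume that
$\Omega:=\Omega_L\neq\emptyset$.

When $\Omega_R=\emptyset$ we need more notation. In that case
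$G=\sigma^2$ outside $\Omega$. It is increasing on
$L\setminus\Omega$, where $G\xi\succ\xi$, and on $R$, where
$G\xi\prec\xi$. In particular $G\xi^+\in L$. For $\xi\in J$ let
$\ell(\xi)$ be the first $j\geq0$ with $G^j\xi\in\Omega$, and let
$$
Q(\xi):=\sum_{j\leq\ell(\xi),\;G^j\xi\in L}\lambda^j\,,\qquad
Q:=Q(\xi^+)\geq\lambda\,.
$$
For $\xi\in L$ let $i(\xi)\geq1$ be the number of consecutive
blocks $01$ at the beginning of $\xi$; it is non-increasing in
$\xi$. If $i(\xi)=1$, then $\xi\in\Omega$ or $G\xi\in R$. Hence
\eqref{branches} gives
\begin{equation}\label{position}
\lambda^{i(\xi)}\psi(\xi^-)\leq\psi(\xi)\leq
\lambda^{i(\xi)-1}\psi(\xi^-)\qquad(\xi\in L)\,.
\end{equation}
If $\xi^-=011\,G\xi^-$ and $G\xi^-\in L$, we set $m:=i(G\xi^-)$.
Otherwise we set $m:=0$. Finally
$$
w:=\mu\lambda^{m+1}\,.
$$

\begin{lem}\label{lemweights}
We have $\beta>1$. For $0<s\leq t$:\\
1)\, If $\Omega_R\neq\emptyset$, then $2\lambda\leq1$.\\
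2)\, If $\Omega_R=\emptyset$, then $Q+w\leq1$, and
$Q(\eta)\leq Q(\xi)\leq1$ whenever $\xi\preceq\eta$ in $R$.
\end{lem}

\prf Let $s\leq t$ and $s<1$. In case 1,
$\lambda\leq\psi(\xi^-)\leq\psi(\xi^+)\leq1-\lambda$.

In case 2, \eqref{branches} and \eqref{position} give, both for
$m=0$ and for $m\geq1$,
\begin{equation}\label{horse}
\psi(\xi^-)\geq\lambda+w\,\psi(\xi^-)\,.
\end{equation}
So $r:=1-\psi(\xi^+)\leq1-\lambda/(1-w)$. Let
$\ell:=\ell(\xi^+)\geq1$. We apply \eqref{branches} along the first
$\ell$ steps of the orbit of $\xi^+$, and find
$$
r=(1-\lambda)(Q-\lambda^\ell)+\lambda^\ell\big(1-\psi(G^\ell\xi^+)\big)
\geq(1-\lambda)(Q-\lambda^\ell)+\lambda^\ell r\,.
$$
With $S:=\lambda+\cdots+\lambda^\ell\geq Q$ it follows that
$$
Q\leq\lambda^\ell+(1+\cdots+\lambda^{\ell-1})
\Big(1-\frac\lambda{1-w}\Big)=1-\frac{Sw}{1-w}\leq1-\frac{Qw}{1-w}\,,
$$
that is, $Q+w\leq1$. In both cases the inequality obtained fails
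for $s$ close to $1$. Hence $t<1$.

Let $Q^*$ be the maximum of $Q(\cdot)$ on $R$, and let
$\xi\preceq\eta$ in $R$. Consider the first $j\geq1$ such that
$G^j\xi$ and $G^j\eta$ are not both in $R$ and not both in
$L\setminus\Omega$. Then $G^j\xi\preceq G^j\eta$, and so
$G^j\xi\in L$ and $G^j\eta\in\Omega\cup R$. Consequently
$Q(G^j\xi)\geq1$, $Q(G^j\eta)\leq\max(1,Q^*)$ and
$$
Q(\eta)-Q(\xi)\leq\lambda\max(0,Q^*-1)\,.
$$
Taking $\xi=\xi^+$ we get $Q^*\leq1$, and then
$Q(\eta)\leq Q(\xi)$. \qed

\medskip
Since $K(t)=0$, we can set $c:=\psi_t(\xi^-)=\psi_t(\xi^+)$. For
$j\geq1$ consider the affine maps of $(0,1)$ which send
$\psi_t(\xi)$ to $\psi_t(01^j\xi)$ and to $\psi_t(10^j\xi)$
according to \eqref{branches}. We keep the former where their value
is less than $c$, and the latter where it is larger than $c$. We
call these maps the {\sf branches}. Their images partition $(0,1)$
up to a finite set. Fix $s<t$. Each branch $B$ has the weight
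$\omega(B)$ of its word, evaluated at $s$, and we define
$$
Pf(y):=\sum_B\omega(B)f(B(y))\,,
$$
the sum being over the branches defined at $y$. The slope of $B$ is
$\omega_t(B)$, and $\omega(B)\leq z^q\omega_t(B)$. Hence $P$ is a
positive operator of norm at most $z^q$ on $L^1(0,1)$. Set
$$
f_\xi:=\begin{cases}1_{(0,\psi_t(\xi))}&\text{if $\xi\in L$}\\
-1_{(\psi_t(\xi),1)}&\text{if $\xi\in R$,}\end{cases}
\qquad
F_\xi:=\sum_{j\geq0}\omega_j(\xi)f_{G^j\xi}\,,\qquad
H:=F_{\xi^-}-F_{\xi^+}\,.
$$
The function $H$ is bounded. All statements about functions of $y$
are meant almost everywhere.

\begin{lem}\label{lemdensity}
We have $H=\kappa+PH$. Consequently $H\geq0$ and
$\kappa\geq(1-z^q)\int_0^1H$.
\end{lem}

\prf Let $\chi:=\psi$ on $L$ and $\chi:=\psi-1$ on $R$, evaluated
at $s$. Then $f_\xi-\chi(\xi)=1_{(0,\psi_t(\xi))}-\psi(\xi)$ on all
of $J$. If $\xi=01^jG\xi$, then
$$
Pf_\xi=\lambda(1+\cdots+\mu^{j-2})
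+\lambda\mu^{j-1}1_{(0,\psi_t(G\xi))}\,,
$$
and there is a symmetric formula for $\xi\in R$. Comparing with
\eqref{branches} we obtain in both cases
$$
Pf_\xi=\chi(\xi)+\omega_1(\xi)\big(f_{G\xi}-\chi(G\xi)\big)\,.
$$
Summation along the orbit gives $PF_\xi=F_\xi-f_\xi+\chi(\xi)$.
Since $f_{\xi^-}-f_{\xi^+}=1$ and
$\chi(\xi^-)-\chi(\xi^+)=1-\kappa$, we get $PH=H-\kappa$. Hence
$H=\kappa\sum_{i\geq0}P^i1\geq0$. The last statement follows by
integration. \qed

\begin{lem}\label{lemlower}
We have $H\geq\delta$ on $(0,1)$.
\end{lem}

\prf Let $\varrho:=1-z^q\geq\delta$. The terms with $j=0$
contribute $1$ to $H$. At a given $y$, only one of the two orbits
contributes negative terms. Hence $H\geq1-\lambda/(1-\lambda)$. If
$\Omega_R\neq\emptyset$, then $2\lambda=2z^q\lambda_t\leq z^q$, and
so $H\geq1-2\lambda\geq\varrho$.

Assume that $\Omega_R=\emptyset$. The polynomial $Q+w$ in $s$ has
non-negative coefficients and no term of degree less than $q$. By
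Lemma \ref{lemweights} at $t$,
\begin{equation}\label{gain}
1-\lambda-w\geq1-Q-w\geq\varrho\,.
\end{equation}
Let $y_1:=\psi_t(G\xi^+)$. Let $y_0:=\lambda_t^mc$ if $m\geq1$, and
$y_0:=\lambda_t$ if $m=0$. Thus $y_0\leq\lambda_t\leq c$. For $y<c$
we write
$$
I(\xi):=f_\xi(y)\in\{0,1\}\,,\qquad A(\xi):=F_\xi(y)\,,\qquad
A^+(\xi):=A(\xi)-I(\xi)\,,
$$
and $A^*:=\max_\Omega A^+$. So $A(\xi)$ is the total weight of the
visits of the orbit of $\xi$ to the part of $L$ lying above $y$. A
step from $\Omega$ has weight at most $\lambda\mu$, whence
\begin{equation}\label{crude}
A^*\leq\frac{\lambda\mu}{1-\lambda}\,,\qquad
A^*\leq\lambda(1+A^*)\,.
\end{equation}

\smallskip\noindent
{\sf Step 1: $y>c$.}\, The first visit of the orbit of $\xi^-$ to
$R$ has weight at most $w$. Hence
$H(y)\geq1-w/(1-\lambda)\geq\varrho/(1-\lambda)$.

\smallskip\noindent
{\sf Step 2: $y_1<y<c$.}\, The branch of the word $10$ is defined
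at $y$. If $\lambda\geq1/2$, Lemma \ref{lemdensity} and step 1 give
$H(y)\geq\lambda\varrho/(1-\lambda)\geq\varrho$. If
$\lambda\leq1/2$, we use $I(G\xi^+)=0$ and get
$H(y)\geq1-\lambda^2/(1-\lambda)\geq1-\lambda\geq\varrho$.

\smallskip\noindent
{\sf Step 3: a formula for $y<y_1$.}\, An orbit starting in $R$
stays $\succeq G\xi^+$ until it reaches $\Omega$. All its visits to
$L$ up to that time are therefore counted by $A$, so that
\begin{equation}\label{AR}
Q(\xi)\leq A(\xi)\leq Q(\xi)+\lambda A^*\leq1+A^*\qquad(\xi\in R)\,.
\end{equation}
In particular
\begin{equation}\label{Hlow}
H(y)\geq1-Q+A^+(\xi^-)-\lambda A^*\,.
\end{equation}

\smallskip\noindent
{\sf Step 4: $y_0<y<y_1$.}\, We claim that
\begin{equation}\label{claim}
A^+(\eta)\leq A^+(\xi^-)+w(1+A^*)\qquad\forall\eta\in\Omega\,.
\end{equation}
This implies $\lambda A^*\leq(1-w)A^*\leq A^+(\xi^-)+w$. Then
$H(y)\geq\varrho$ by \eqref{Hlow} and \eqref{gain}.

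If $m=0$, then $y>\lambda_t$, and only visits to $\Omega$ are
counted. So $A\leq1+A^*$ on $J$, and
$A^+(\eta)\leq\lambda\mu(1+A^*)=w(1+A^*)$.

Let $m\geq1$. Since $\eta\preceq\xi^-$, we can write
$$
\xi^-=011(01)^{m-1}\zeta\,,\qquad\eta=011(01)^{m'-1}\zeta'\,,
$$
where $m'\geq m$, $\zeta,\zeta'\in L$ and $i(\zeta)=i(\zeta')=1$.
Put $\zeta_i:=(01)^{i-1}\zeta$ and $\zeta'_i:=(01)^{i-1}\zeta'$. By
\eqref{position}, $I(\zeta'_i)=0$ for $m<i\leq m'$. Hence
\begin{align*}
A^+(\xi^-)&=\sum_{i=1}^mw\lambda^{-i}I(\zeta_i)
+w\lambda^{-1}A^+(\zeta)\,,\\
A^+(\eta)&=\lambda^{m'-m}\Big(\sum_{i=1}^mw\lambda^{-i}I(\zeta'_i)
+w\lambda^{-1}A^+(\zeta')\Big)\,.
\end{align*}

Suppose first that $\zeta'\preceq\zeta$. Then
$I(\zeta'_i)\leq I(\zeta_i)$. Moreover
$A^+(\zeta')\leq\lambda(1+A^*)$. This follows from \eqref{crude} if
$\zeta'\in\Omega$, and otherwise from \eqref{AR}, because then
$G\zeta'\in R$. This proves \eqref{claim} in that case.

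Suppose next that $\zeta'\succ\zeta$. Then $m'>m$. For
$2\leq i\leq m$ we have $\zeta'_i\prec\zeta_{i-1}$, so that
$$
A^+(\eta)\leq\sum_{i=1}^{m-1}w\lambda^{-i}I(\zeta_i)+wA(\zeta')
\leq A^+(\xi^-)-wA^+(\zeta)+wA(\zeta')\,.
$$
It remains to see that $A(\zeta')\leq1+A^*+A^+(\zeta)$. This is
clear if $\zeta'\in\Omega$. Otherwise $G\zeta\prec G\zeta'$ are both
in $R$, and \eqref{AR} and Lemma \ref{lemweights} give
$$
A(\zeta')\leq1+\lambda Q(G\zeta')+A^*\leq1+\lambda Q(G\zeta)+A^*
\leq1+A^+(\zeta)+A^*\,.
$$

\smallskip\noindent
{\sf Step 5: $y<y_0$.}\, Let first $\lambda\leq1/2$. By step 2 we
may assume that $y<y_1$. By \eqref{crude},
$\lambda A^*\leq\lambda\mu$. If $m=0$, then $\lambda\mu=w$. If
$m\geq1$, then $I(G\xi^-)=1$ by \eqref{position}, and so
$A^+(\xi^-)\geq\lambda\mu$. In both cases \eqref{Hlow} gives
$H(y)\geq1-Q-w\geq\varrho$.

Let now $\lambda\geq1/2$, and let $H_0$ be the essential infimum of
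$H$ on $(0,y_0)$. The branch of $01$ maps $(0,y_0)$ into itself. By
\eqref{horse}, the branch of $011$ is defined on $(0,y_0)$. It maps
this interval into $(\lambda_t,c)$, where $H\geq\varrho$ by steps 2
and 4. Lemma \ref{lemdensity} gives
$H_0\geq\lambda H_0+\lambda\mu\varrho$. Since $z\geq s$,
\begin{equation}\label{rho}
\varrho=\delta(1+z+\cdots+z^{q-1})\geq\delta\,\frac{1-\lambda}{1-s}\,.
\end{equation}
Using $\mu\geq\lambda/s$ and $\lambda^2\geq1/4\geq s(1-s)$, we
conclude that
$$
H_0\geq\frac{\lambda\mu\varrho}{1-\lambda}\geq
\frac{\delta\lambda^2}{s(1-s)}\geq\delta\,.
$$
\qed

\begin{pro}\label{prokey}
If the cyclic pair $(\ud u,\ud v)$ is not renormalizable, then
$K(s)\geq(1-\beta s)^2$ for $0<s<1/\beta$.
\end{pro}

\prf By \eqref{rotation} we may assume that $00$ and $11$ occur in
$\cO$. Lemmas \ref{lemdensity} and \ref{lemlower} give
$\kappa\geq(1-z^q)\delta$. We conclude with \eqref{kappa} and
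\eqref{rho}. \qed

\subsection{Renormalizable pairs}

\begin{pro}\label{prorenorm}
Let $(\ud u,\ud v)$ be a renormalizable cyclic pair satisfying
\eqref{de}. Let $(\ud U,\ud V)$ be an admissible pair with the same
prefixes of length $n$, such that
$\ud u,\ud v\in\BSigma(\ud U,\ud V)$. Then
$N:=\lfloor n/q\rfloor\geq1$, and one of the following holds.\\
1)\, There are admissible pairs $(\ud u',\ud v')$ and
$(\ud U',\ud V')$ on $\{0,1\}$, with the same prefixes of length
$N$, such that $\beta(\ud u',\ud v')=\beta^q$ and
$\beta(\ud U',\ud V')=\beta(\ud U,\ud V)^q$.\\
2)\, $K(s)\geq(1-\beta s)^2/(1+s^n)$ for $0<s<1/\beta$.
\end{pro}

\prf Let $\Phi$ be the substitution $0\mapsto\ud w_0:=\Theta(01)$,
$1\mapsto\ud w_1:=\Theta(10)$. It preserves the order, and both
words have duration $q$. By \eqref{PiK} and \eqref{branches}, a
pair whose binary pair is $(\Phi(0\ud y),\Phi(1\ud x))$ has the
kneading series
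\begin{equation}\label{product}
(1-s)\,K_{\ud x,\ud y}(s^q)\,.
\end{equation}
Since $G=\sigma^2$, the set $\Theta(J)$ is the image under $\Phi$
of a periodic orbit. Let $\ud u'$ and $\ud v'$ be the smallest and
the largest string of that orbit. They form a cyclic pair, and
$\ud c^-=\Phi(0\ud v')$, $\ud c^+=\Phi(1\ud u')$. By
\eqref{product} and Lemma \ref{lemK},
$\beta(\ud u',\ud v')=\beta^q$.

By \eqref{de}, one passes from $\ud c^-$ to $\ud c^+$ by removing a
word of duration $|\ud e|$, and from $\ud c^+$ to $\ud c^-$ by
removing a word of duration $|\ud d|$. By construction, successive
returns to $\Theta(J)$ take the duration $q$. Hence
\begin{equation}\label{deprime}
\ud u'=\ud d'\,\ud v'\,,\quad\ud v'=\ud e'\,\ud u'\,,\quad
1\leq|\ud d'|,|\ud e'|\leq N\,.
\end{equation}

Let $(\ud C^-,\ud C^+)$ be the binary pair of $(\ud U,\ud V)$. Then
$\ud c^-\preceq\ud C^-$ and $\ud C^+\preceq\ud c^+$. The strings
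$\ud c^\pm$ and $\ud C^\pm$ agree on $n+1$ letters if $k=2$, and up
to and including their $(n+1)$-th letter $0$ if $k=3$. For a string
$\Phi(\ud x)$, such an initial segment determines
$x_0,\ldots,x_N$. Indeed, for $k=2$ the words $\ud w_0,\ud w_1$
have length $q$ and different first letters, and for $k=3$ they are
$01$ and $10$.

\smallskip\noindent
{\sf Case 1: $\ud C^-\preceq\ud w_0\ud w_1^\infty$ and
$\ud C^+\succeq\ud w_1\ud w_0^\infty$.}\, Let $\xi$ be a shift of
$\ud C^\pm$ in the interval $[\ud w_0^\infty,\ud w_1^\infty]$. If
$\xi_0=0$, then
$\ud w_0^\infty\preceq\xi\preceq\ud w_0\ud w_1^\infty$. So $\xi$ is
$\ud w_0$ followed by a string of the same interval. The case
$\xi_0=1$ is symmetric. Since $\ud C^\pm$ lie in that interval, we
get $\ud C^-=\Phi(0\ud V')$ and $\ud C^+=\Phi(1\ud U')$. The pair
$(\ud U',\ud V')$ has the same prefixes of length $N$ as
$(\ud u',\ud v')$; in particular $U'_0=0$ and $V'_0=1$.

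Every shift of $0\ud V'$ or $1\ud U'$ which begins with $0$ is
$\preceq0\ud V'$. A shift $\ud x$ of $\ud U'$ or $\ud V'$ which
begins with $1$ is preceded in $1\ud U'$ or $0\ud V'$ by some word
$01^i$, and so $\ud x\preceq1^i\ud x\preceq\ud V'$. By symmetry,
$(\ud U',\ud V')$ is admissible. Statement 1 follows from
\eqref{product} and Lemma \ref{lemK}.

\smallskip\noindent
{\sf Case 2: $\ud C^-\succ\ud w_0\ud w_1^\infty$.}\, The string
$\Phi(01^\infty)$ lies between $\ud c^-$ and $\ud C^-$, so it shares
their common initial segment. Hence $\ud v'$ begins with $1^N$.
Since $u'_0=0$, \eqref{deprime} forces $\ud e'=1^N$. The word
$\ud d'$ begins and ends with $0$. Let $r:=|\ud d'|\leq N$ and
$Y(\lambda):=\sum_{j<r}(1-d'_j)\lambda^{j+1}$. Then
$$
K_{\ud u',\ud v'}(\lambda)=
1-\frac{(1-\lambda^N)Y(\lambda)}{1-\lambda^{r+N}}=
\frac{1-\lambda^N}{1-\lambda^{r+N}}\,\big(1-F(\lambda)\big)\,,
$$
where
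$$
F(\lambda):=\big(Y(\lambda)-\lambda^r\big)
+\frac{\lambda^r-\lambda^N}{1-\lambda^N}\,.
$$
We show that $F(s^q)\leq z^q$. If $r=1$, then
$F(\lambda)\leq\lambda\leq z^q$. Let $r\geq2$. The polynomial
$Y(\lambda)-\lambda^r$ has non-negative coefficients and no
constant term. With $\lambda=e^{-2\tau}$,
$$
\frac1\lambda\cdot\frac{\lambda^r-\lambda^N}{1-\lambda^N}=
\lambda^{(r-2)/2}\,\frac{\sinh((N-r)\tau)}{\sinh(N\tau)}\,,
$$
which is non-decreasing in $\lambda$. So $F(\lambda)/\lambda$ is
non-decreasing on $(0,1)$. By Lemma \ref{lemK}, $F<1$ on $(0,t^q)$.
Hence $F(s^q)\leq s^q/t^q=z^q$.

Since $r\leq N$, formula \eqref{product} now gives
$$
K(s)\geq\frac{(1-s)(1-z^q)}{1+s^{qN}}\geq
\frac{\delta(1-z^q)}{1+s^{qN}}\,.
$$
For $q=1$ this is statement 2. For $q\geq2$ we have
$1-z^q\geq\delta(1+z)\geq\delta(1+s^{qN})$, and so
$K(s)\geq\delta^2$.

In the remaining case, $\ud C^+\prec\ud w_1\ud w_0^\infty$, the
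string $\ud u'$ begins with $0^N$. The same argument applies after
exchanging the two letters in $(\ud u',\ud v')$. \qed

\section{Error bound for the topological entropy}\label{section4}

\subsection{The bound}

\begin{thm}\label{thmmain}
Let $n\geq1$. Consider two arbitrary pairs of strings on a finite
alphabet, whose first strings have the same prefix of length $n$
and whose second strings have the same prefix of length $n$. Let
$\log_2\beta\leq\log_2\beta'$ be the entropies of the two shift
spaces \eqref{shift}. Then
$$
\beta'-\beta\leq\sqrt2\,(\beta')^{1-n/2}\,.
$$
If both pairs are admissible and $\beta\geq2$, then
$\beta'-\beta\leq(\beta')^{1-n/2}$.
\end{thm}

\prf The second statement is Proposition \ref{prolarge}. We prove
the first one by induction on $n$. For each $n$ we treat alphabets
with two letters first.

Let $\ud a,\ud b$ be the common prefixes, and let $\BSigma^+$ be
the space of strings all of whose factors of length $n$ lie in
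$[\ud a,\ud b]$. It contains both shift spaces, and we may assume
that its entropy is positive. Let $\ud U:=\min\BSigma^+$ and
$\ud V:=\max\BSigma^+$. This pair is admissible, and
$\BSigma^+=\BSigma(\ud U,\ud V)$. Let $(\ud u,\ud v)$ be the cyclic
pair given by Lemma \ref{lemcyclic} for the prefixes of length $n$
of $(\ud U,\ud V)$. These prefixes lie in $[\ud a,\ud b]$, so
$\ud u,\ud v\in\BSigma^+$.

By Lemma \ref{lemcyclic}, a string of $\BSigma(\ud u,\ud v)$ either
ends with $\ud u$, or has all its factors of length $n$ strictly
between $\ud a$ and $\ud b$. The strings of the second kind belong
to both given shift spaces, and those of the first kind form a
countable set. By the variational principle,
$$
\beta(\ud u,\ud v)\leq\beta\leq\beta'\leq\beta(\ud U,\ud V)\,.
$$
Put $s:=1/\beta(\ud U,\ud V)$, $z:=s\beta(\ud u,\ud v)$ and
$\delta:=1-z$. Since $1-\beta/\beta'\leq\delta$ and
$s\leq1/\beta'$, it suffices to prove that
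\begin{equation}\label{goal}
\delta^2\leq2s^n\,.
\end{equation}
We may assume that $\delta>0$, $u_0=0$ and $v_0=k-1$.

If $k\geq4$, then $\BSigma(\ud u,\ud v)\supset\{1,2\}^{\Z_+}$, and
Proposition \ref{prolarge} applies. Let $k\leq3$. If
$(\ud u,\ud v)$ is not renormalizable, or if statement 2 of
Proposition \ref{prorenorm} holds, then
$$
\frac{\delta^2}{1+s^n}\leq K_{\ud u,\ud v}(s)\leq\frac{2s^n}{1+s^n}
$$
by Proposition \ref{prokey} or \ref{prorenorm}, and by Lemma
\ref{lemupper}. This is \eqref{goal}.

Suppose that statement 1 of Proposition \ref{prorenorm} holds. If
$k=2$, then $q\geq2$ and $N<n$. If $k=3$, then $N=n$ and the new
pairs have two letters. In both cases the induction hypothesis
gives
$$
1-z^q\leq\sqrt2\,s^{qN/2}\leq\sqrt2\,s^{(n-q+1)/2}\,.
$$
On the other hand,
$1-z^q\geq\delta qz^{(q-1)/2}\geq\delta qs^{(q-1)/2}$. Hence
$\delta\leq\sqrt2\,s^{n/2}/(qs^{q-1})$. Finally
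$s^{-q}=\beta(\ud U',\ud V')\leq2$, so that $qs^{q-1}\geq1$. \qed

\subsection{Optimality}

All pairs in the following examples are admissible. Their entropies
are computed with Lemma \ref{lemK}.

\medskip\noindent
{\bf Example 1.}\, The pairs $((0121)^\infty,(2101)^\infty)$ and
$((01)^\infty,(21)^\infty)$ agree on $n=2$ letters. Their series
are $(1-s)^2/(1+s^2)$ and $(1-2s-s^2)/(1-s^2)$. Thus $\beta=1$ and
$\beta'=1+\sqrt2$, and \eqref{main} is an equality.

\medskip\noindent
{\bf Example 2.}\, For any $n\geq1$, the pairs
$(02^\infty,31^\infty)$ and
$((02^{n-1})^\infty,(31^{n-1})^\infty)$ agree on $n$ letters. Their
series are
$$
\frac{(1-2s)^2}{1-s}\quad\text{and}\quad
\frac{(1-2s)^2-s^n}{(1-s)(1-s^n)}\,.
$$
Thus $\beta=2$ and $\beta'-\beta=(\beta')^{1-n/2}$. The second
inequality of Theorem \ref{thmmain} is an equality for every $n$.
In particular the exponent $n/2$ cannot be improved, even when one
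of the pairs is fixed.

\medskip\noindent
{\bf Example 3.}\, Let $\ud v:=1(10)^\infty$, $\ud u:=00\ud v$ and
$\ud v':=(1(10)^j)^\infty$, with $j\geq1$. The pairs
$(\ud u,\ud v)$ and $(\ud u,\ud v')$ agree on $M:=2j+1$ letters,
and
$$
K_{\ud u,\ud v}(s)=(1-s)(1-s^2)\,,\qquad
K_{\ud u,\ud v'}(s)=(1-s)(1-s^2)-\frac{s^{M+2}}{(1+s)(1-s^M)}\,.
$$
Thus $\beta=1$, and $s=1/\beta'$ satisfies
$(1-s^2)^2(1-s^M)=s^{M+2}$. This implies that
$1-s\geq\frac12s^{(M+2)/2}$.

\begin{thm}\label{thmworst}
Fix $k\geq2$. Let $E_n$ be the supremum of the difference of the
entropies of two spaces \eqref{shift} whose defining strings agree
on $n$ letters. Then, as $n\to\infty$,
$$
E_n=\frac2n\big(\log_2n-\log_2\log_2n+O(1)\big)\,.
$$
The same formula holds if only admissible pairs are allowed.
\end{thm}

\prf Let $x:=\ln(\beta'/\beta)$. Since $\beta'\geq e^x$, Theorem
\ref{thmmain} gives $1-e^{-x}\leq\sqrt2\,e^{-nx/2}$. Example 3,
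with $M\in\{n,n+1\}$, provides two admissible pairs for which
$1-e^{-x}\geq\frac12e^{-(n+3)x/2}$. For fixed $C>0$ and $b\geq0$,
the solution of $1-e^{-x}=Ce^{-(n+b)x/2}$ satisfies
$nx/2=\ln n-\ln\ln n+O(1)$. \qed

\begin{rem}\rm
The constant $\sqrt2$ is the best one which is valid for all $n$.
For a fixed $n\neq2$ our results place the best constant in
$[1,\sqrt2]$; we do not determine it.
\end{rem}

\section{Inverse problem with finitely many symbols}\label{section5}

Let $(\ud u,\ud v)$ be admissible, with $u_0=0$, $v_0=k-1$ and
$\beta:=\beta(\ud u,\ud v)$. Suppose that $\beta>1$, and let
$\alpha$ and $\varphi$ be as in \eqref{phi}. That formula says
that, on $\BSigma(\ud u,\ud v)$, the map $\varphi$ is the
$\varphi$-expansion of $\beta x+\alpha\bmod1$, and that
$$
\varphi(\sigma\ud u)=\alpha\,,\qquad
\varphi(\sigma\ud v)=\alpha+\beta-k+1\,.
$$
By \cite[Proposition 3.3]{FP} these two equations have at most one
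solution in $[0,1]\times[1,\infty)$. So $(\alpha,\beta)$ is the
limit $(\bar\alpha,\bar\beta)$ of the algorithm of \cite{FP}. If
$\ud u$ and $\ud v$ code the orbits of $0$ and $1$ for a map
$\beta x+\alpha\bmod1$, then we recover the parameters of that map.

The following algorithm reads only $n$ letters of each string.

\smallskip\noindent
{\sf Step 1.}\, Find the smallest periods $p,p'\leq n$ of the words
$u_0\cdots u_{n-1}$ and $v_0\cdots v_{n-1}$. Set
$\ud u^n:=(u_0\cdots u_{p-1})^\infty$ and
$\ud v^n:=(v_0\cdots v_{p'-1})^\infty$.

\smallskip\noindent
{\sf Step 2.}\, Let $1/\beta_n$ be the smallest zero in $(0,1)$ of
$(1-s^p)(1-s^{p'})K_{\ud u^n,\ud v^n}(s)$, which is a polynomial of
degree at most $2n$ with integer coefficients. If there is no such
zero, set $\beta_n:=1$. If $\beta_n>1$, set
$\alpha_n:=(\beta_n-1)\pi_{1/\beta_n}(\ud u^n)$.

\begin{thm}\label{thmalgo}
For every admissible pair with $u_0=0$ and every $n\geq1$,
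$$
0\leq\beta_n-\beta\leq\sqrt2\,\beta_n^{1-n/2}\,.
$$
If $\beta>1$, then also
$$
|\alpha_n-\alpha|\leq\Big(\sqrt2+\frac1n\Big)\beta_n^{1-n/2}\,.
$$
If $k\geq4$, then $\sqrt2$ may be replaced by $1$ in both
inequalities.
\end{thm}

\prf The string $\ud u^n$ has the same prefix of length $n$ as
$\ud u$. From $\sigma^p\ud u\succeq\ud u$ we get
$\ud u^n\preceq\ud u$, and likewise $\ud v\preceq\ud v^n$. Let
$0<i<p$. By the minimality of $p$, the word $u_i\cdots u_{n-1}$
differs from $u_0\cdots u_{n-1-i}$. It is therefore larger, and
$\sigma^i\ud u^n\succ\ud u^n$. Moreover,
$$
\sigma^i\ud u^n=u_i\cdots u_{p-1}\,\ud u^n\preceq
u_i\cdots u_{p-1}\,\sigma^p\ud u=\sigma^i\ud u\preceq\ud v^n\,.
$$
By symmetry, $(\ud u^n,\ud v^n)$ is admissible. Lemma \ref{lemK}
gives $\beta_n=\beta(\ud u^n,\ud v^n)\geq\beta$, and Theorem
\ref{thmmain} gives the bound on $\beta_n-\beta$.

Let $\beta>1$, and let $\varphi_n$ be the map \eqref{phi} of
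$(\ud u^n,\ud v^n)$. Iterating \eqref{phi} for the two pairs we get
$$
\varphi_n(\sigma^n\ud u^n)-\varphi(\sigma^n\ud u)=
\sum_{j<n}\beta_n^{n-1-j}
\big((\beta_n-\beta)\varphi(\sigma^j\ud u)+\alpha_n-\alpha\big)\,.
$$
All values of $\varphi$ and $\varphi_n$ in this formula are in
$[0,1]$. Hence
$$
|\alpha_n-\alpha|\leq\beta_n-\beta+
\frac1{1+\beta_n+\cdots+\beta_n^{n-1}}\leq
\beta_n-\beta+\frac1n\,\beta_n^{(1-n)/2}\,.
$$
\qed

\medskip
By Theorem \ref{thmworst}, the error of this algorithm on the
entropy is at most $(2+o(1))n^{-1}\log_2n$, uniformly in
$(\ud u,\ud v)$. Any method which reads only $n$ letters of each
string makes an error of at least $(1-o(1))n^{-1}\log_2n$ on one of
the two pairs of Example 3.

\end{document}
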